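\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}

\title{Relaxed spanners for directed disk graphs in one pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(V,\delta)$ be an $n$-point metric space of constant doubling
dimension $d$, in which every point $p$ has a radius $r(p)$. Its disk
graph has a directed edge from $p$ to $q$ whenever
$\delta(p,q)\le r(p)$. Peleg and Roditty showed that this graph has a
$(1+\eps)$-spanner of linear size, provided that the spanner may use
the edges that appear when the radii are multiplied by $1+\eps$. We
give a short and self-contained proof of their theorem. The spanner is
built in one pass over the edges, and no edge is ever removed from it.
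It has $O(n\eps^{-d}\log(1/\eps))$ edges. We also show that this bound
is tight. Thus the original bound, stated as $O(n/\eps^d)$ for constant
$\eps$, necessarily hides a factor that depends on $\eps$, and our
construction makes that factor as small as possible.
\end{abstract}

\section*{Introduction}

This paper is about sparse spanners for directed disk graphs. Write
$\delta_G(u,v)$ for the length of a shortest path from $u$ to $v$ in a
weighted graph $G$. A subgraph $H$ of $G$ is a \emph{$t$-spanner} if
$\delta_H(u,v)\le t\cdot\delta_G(u,v)$ for all $u$ and $v$. A directed
graph need not have any sparse spanner, so positive results require
additional structure.

Disk graphs, which model wireless stations with different transmission
ranges, have such structure. Let $(V,\delta)$ be a metric space on $n$
points. Its \emph{doubling dimension} is the least $d$ such that, for
every $\rho$, each closed ball of radius $\rho$ is covered by at most
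$2^d$ closed balls of radius $\rho/2$. We regard $d$ as a constant.
Given radii $r(\cdot)$, the \emph{disk graph} $I=(V,E,r)$ has an edge
$(p,q)$ of length $\delta(p,q)$ whenever $p\ne q$ and
$\delta(p,q)\le r(p)$. We call $p$ the \emph{tail} of this edge and $q$
its \emph{head}.

If all radii are infinite, then $I$ is the complete graph, and
hierarchies of nets give $(1+\eps)$-spanners of linear
size~\cite{GGN04,HM06}. In Euclidean space, variants of the Yao
graph~\cite{Yao82} give linear size for arbitrary radii; see
\cite{PR10,KMRS15}. For doubling metrics, Peleg and
Roditty~\cite{PR08} obtained a bound with an additional factor
$\log M$, where $M$ is the largest radius after normalization. They
later showed that some of these disk graphs need $\Omega(n^2)$
edges~\cite{PR10}. This led them to the following relaxation. Let
$I'=(V,E',r_{1+\eps})$ be the disk graph with radii $(1+\eps)r(p)$. A
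\emph{relaxed $(1+\eps)$-spanner} of $I$ is a subgraph $H$ of $I'$ with
$\delta_H(u,v)\le(1+\eps)\delta_I(u,v)$ for all $u$ and $v$. The main
theorem of~\cite{PR10} states that there is always one of size
$O(n/\eps^d)$.

The proof in~\cite{PR10} is the only earlier one that we know of. It
builds one spanner for $I$ and another for $I'$, and then prunes their
union. Edges shorter than the radius of their head and edges longer
than it are counted by different arguments. To replace a pruned edge,
the proof follows a chain of surviving edges of geometrically growing
lengths, and treats four cases according to how the chain ends.

Our proof needs no auxiliary spanners, no pruning and no such chain,
and it treats all edges alike. At each scale the points are divided
into clusters, and each cluster has a \emph{pivot} from which the
spanner already reaches all its members by short paths. An edge that
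enters a cluster is redirected to the pivot, which is the only use of
the relaxation. A bounded number of redirected edges per pivot
suffices. Once a pivot has received an edge, its whole cluster can be
reached from the cluster of the tail, so the two clusters can be merged
for use at a larger scale. We merge away a third of the clusters that
received edges, and the drop in the number of clusters pays for those
edges.

The dependence on $\eps$ calls for a comment. In~\cite{PR10}, $\eps$ is
a constant, and the size analysis charges $O(\gamma/\eps^d)$ edges to a
point, where the parameter $\gamma$ is of order
$\eps^{-1}\log(1/\eps)$. The stated bound $O(n/\eps^d)$ suppresses
$\gamma$. We obtain $O(n\eps^{-d}\log(1/\eps))$ with a constant that
depends only on $d$, and we prove a matching lower bound. So the bound
$O(n/\eps^d)$ is false if its constant is required to be independent of
$\eps$, and we prove the theorem with the best dependence on $\eps$ for
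which it is true.

Several ingredients come from earlier work. Thinning out nearby tails,
proving the stretch by induction on length, and using the enlarged
radii to enter a point that can reach the original head are all
in~\cite{PR10}. Keeping a separate hierarchy of clusters for each class
of widely separated scales is a technique of Miller, Peng, Vladu and
Xu~\cite{MPVX15}. Charging the edges of a scale to the drop in the
number of clusters is how Le and Solomon~\cite{LS22} analyze their
spanners for undirected graphs, and this is the argument closest to
ours. Choosing the merges by a $3$-coloring is standard symmetry
breaking; see~\cite{GPS88}. Our contribution is the observation that,
in the relaxed model, this scheme works with clusters that can be
traversed in one direction only. The lower bound uses the ultrametric
with which La et al.~\cite{La26} proved that undirected spanners may
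need $\Omega(n\eps^{-d})$ edges. They also showed that maximum degree
$\Omega(\eps^{-d}\log(1/\eps))$ may be needed. Directions allow us to
force such a degree at half of the points.

Section~\ref{s:lower} gives the lower bound.
Section~\ref{s:upper}, which can be read on its own, gives the
construction and the complete proof of the main theorem.
Section~\ref{s:con} contains a variant and two questions.

\section{Optimality of the size bound}\label{s:lower}

In this section we describe a disk graph with a set $X$ of points that
cannot transmit and a set $Y$ of points that can. Every edge from $Y$
to $X$ will be indispensable, even in the relaxed model.

Fix an integer $d\ge1$ and $0<\eps<1/2$. Let $t\ge1$ be the integer
with $2^t<1/\eps\le2^{t+1}$, and let $n\ge2t2^{dt}$. The points are
sequences $u=(u_j)_{j\in\mathbb Z}$ over $\{0,\dots,2^d-1\}$ with
finitely many nonzero entries. For $u\ne v$ put $\delta(u,v)=2^j$,
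where $j$ is the largest position in which $u$ and $v$ differ. This is
an ultrametric.

For $1\le j\le t$, let $Y_j$ consist of the $2^{dt}$ sequences that
have $u_j=1$ and vanish outside the positions $j-t,\dots,j$. Let
$Y=Y_1\cup\dots\cup Y_t$. Let $X$ consist of any $n-|Y|\ge n/2$
sequences that vanish in all positive positions, and put $V=X\cup Y$.
The points of $Y$ have radius $2^t$. The radius of each point of $X$ is
half the smallest distance in $V$, so no edge of $I'$ leaves it.

\begin{theorem}\label{t:lower}
The space $(V,\delta)$ has doubling dimension $d$, and every relaxed
$(1+\eps)$-spanner of its disk graph has at least
$\frac12nt(2\eps)^{-d}=\Omega(n\eps^{-d}\log(1/\eps))$ edges.
\end{theorem}

\begin{proof}
The points in a ball of radius $\rho\in[2^j,2^{j+1})$ agree above
position $j$. Their entries in position $j$ divide them into at most
$2^d$ sets of diameter at most $2^{j-1}\le\rho/2$. Hence the dimension
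is at most $d$. It is exactly $d$, because $Y_1$ contains $2^d$ points
at pairwise distance $1$, and no ball of radius $1/2$ contains two of
them.

Let $y\in Y_j$ and $x\in X$. Then $(y,x)$ is an edge of $I$ of length
$2^j$. Any other simple path from $y$ to $x$ in $I'$ passes through a
point $y'\in Y\setminus\{y\}$, so its length is at least
$\delta(y,y')+\delta(y',x)$. If $y'\in Y_j$, these two terms are at
least $2^{j-t}$ and $2^j$, respectively. Otherwise they are at least
$2^j$ and $2$. In both cases the length is at least
$(1+2^{-t})2^j>(1+\eps)2^j$. The spanner therefore contains all
$|X||Y|\ge\frac12nt2^{dt}$ edges from $Y$ to $X$, and
$2^t\ge1/(2\eps)$.
\end{proof}

\section{A one-pass spanner in the relaxed disk graph model}
\label{s:upper}

Now let $I=(V,E,r)$ be any disk graph in a metric space of doubling
dimension $d$. We may assume that $0<\eps\le1$ and $E\ne\emptyset$.

\subsection{The construction}

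Put $k=\lceil\log_2(5/\eps)\rceil\ge3$ and $K=k+2$. Scale the distances
and radii so that the shortest edge of $I$ has length $2^k$. Divide $E$
into \emph{levels} $E_0,\dots,E_L$, where
\[
E_i=\{(p,q)\in E \mid 2^{i+k}\le\delta(p,q)<2^{i+k+1}\}.
\]
An error of a few times $2^i$ is affordable at level $i$, since
\begin{equation}\label{e:slack}
5\cdot2^i\le\eps\,\delta(p,q)\qquad\text{for all }(p,q)\in E_i.
\end{equation}

The algorithm appears in Figure~\ref{f:alg}. At level $i$ each point
$v$ has a pivot $\pi_i(v)$, and the points with a common pivot form a
cluster. Step~1 redirects the edges of $E_i$ to pivots, skipping an
edge if a nearby tail has already been joined to the same pivot. Step~2
merges the cluster of each $a\in D_i$ into the cluster of a point that
sends an edge to $a$. The condition $f(D_i)\cap D_i=\emptyset$ prevents
chains of merges. The merged clusters are first used $K$ levels later,
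when their size has become negligible.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\texttt{Algorithm} \textbf{relaxed-spanner}$(I,\eps)$

\medskip
Let $\pi_0,\dots,\pi_{K-1}$ be the identity map on $V$.

For $i=0,1,\dots,L$:
\begin{enumerate}
\item Start with $H_i=\emptyset$. For each $(p,q)\in E_i$ in turn, let
$a=\pi_i(q)$, and add $(p,a)$ to $H_i$ unless $H_i$ already has an edge
$(p',a)$ with $\delta(p,p')\le2^i$.

\item Let $A_i$ be the set of heads of the edges of $H_i$. For each
$a\in A_i$ pick one edge $(p,a)\in H_i$ and put $f(a)=\pi_i(p)$. Let
$D_i$ be a largest subset of $A_i$ with $f(D_i)\cap D_i=\emptyset$, and
set
\[
\pi_{i+K}(v)=
\begin{cases}
f(\pi_i(v))&\text{if }\pi_i(v)\in D_i,\\
\pi_i(v)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Return $H=(V,H_0\cup\dots\cup H_L)$, with edge lengths given by
$\delta$.
\end{minipage}}
\caption{The construction of the relaxed spanner.}\label{f:alg}
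\end{figure}

\subsection{Stretch and size}

We first check that a pivot reaches its cluster quickly and that the
redirected edges are allowed. Note that $\delta\le\delta_H$ by the
triangle inequality.

\begin{lemma}[Pivots]\label{l:pivot}
For every $0\le i\le L$:
\begin{enumerate}
\item[(a)] $\delta_H(\pi_i(v),v)\le2^i$ for all $v\in V$;
\item[(b)] every $(p,a)\in H_i$ is an edge of $I'$, and
$2^i<\delta(p,a)\le3\cdot2^{i+k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for $i<K$. We show that (a) for $i$ implies both
(b) for $i$ and (a) for $i+K$.

An edge $(p,a)\in H_i$ arises from some $(p,q)\in E_i$ with
$a=\pi_i(q)$. By (a), $|\delta(p,a)-\delta(p,q)|\le2^i$. This gives the
two bounds in (b). Together with \eqref{e:slack} it also gives
$\delta(p,a)\le(1+\eps)\delta(p,q)\le(1+\eps)r(p)$.

Now let $v\in V$ and $a=\pi_i(v)$. If $a\notin D_i$, the pivot of $v$
does not change. Otherwise $\pi_{i+K}(v)=\pi_i(p)$ for some
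$(p,a)\in H_i$, and going through $p$ and $a$ shows that
\[
\delta_H(\pi_i(p),v)\le2^i+3\cdot2^{i+k}+2^i\le2^{i+K}.\qedhere
\]
\end{proof}

\begin{lemma}[Stretch]\label{l:stretch}
Every edge $(p,q)\in E$ satisfies
$\delta_H(p,q)\le(1+\eps)\delta(p,q)$.
\end{lemma}

\begin{proof}
We use induction on the length of the edge. Let $(p,q)\in E_i$ and
$a=\pi_i(q)$. After Step~1 there is an edge $(p',a)\in H_i$ with
$\delta(p,p')\le2^i$. Since $2^i<\delta(p,q)\le r(p)$, either $p'=p$ or
$(p,p')$ is a shorter edge of $I$. Hence
$\delta_H(p,p')\le(1+\eps)2^i\le2\cdot2^i$. By
Lemma~\ref{l:pivot}(a), $\delta(a,q)\le\delta_H(a,q)\le2^i$, and so
$\delta(p',a)\le\delta(p,q)+2\cdot2^i$. Therefore, by \eqref{e:slack},
\[
\delta_H(p,q)\le\delta_H(p,p')+\delta(p',a)+\delta_H(a,q)
\le\delta(p,q)+5\cdot2^i\le(1+\eps)\delta(p,q).\qedhere
\]
\end{proof}

\paragraph{The size of the spanner.}
We use the standard packing bound: a ball of radius $R\ge s$ contains
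at most $(4R/s)^d$ points whose pairwise distances exceed $s$. Indeed,
halving the radius $\lceil\log_2(2R/s)\rceil$ times covers the ball by
at most $(4R/s)^d$ balls of radius at most $s/2$, and each of them
contains at most one of the points.

\begin{lemma}[Size]\label{l:size}
The graph $H$ has at most $3Kn(120/\eps)^d$ edges.
\end{lemma}

\begin{proof}
The tails of the edges of $H_i$ that enter a given $a\in A_i$ are more
than $2^i$ apart, and by Lemma~\ref{l:pivot}(b) they lie within
$3\cdot2^{i+k}$ of $a$. As $2^k<10/\eps$, the packing bound gives
$|H_i|\le(120/\eps)^d|A_i|$.

Next we show that $|A_i|\le3|D_i|$. Form an undirected graph on $A_i$
by joining $a$ to $f(a)$ whenever $f(a)\in A_i$. It has no loops: if
$(p,a)$ is the edge picked for $a$, then
$\delta(p,f(a))\le2^i<\delta(p,a)$ by Lemma~\ref{l:pivot}. Each of its
subgraphs has at most as many edges as vertices, and so has a vertex of
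degree at most $2$. Removing such a vertex and coloring it last shows,
by induction, that the graph is $3$-colorable. Every color class is a
candidate for $D_i$, which proves the claim.

Finally, let $P_i=\pi_i(V)$. We have $D_i\subseteq P_i$, and
$P_{i+K}\subseteq P_i\setminus D_i$ because
$f(D_i)\subseteq P_i\setminus D_i$. Hence
\[
\sum_{i=0}^L|D_i|\le\sum_{i=0}^L\bigl(|P_i|-|P_{i+K}|\bigr)\le Kn.
\]
The three inequalities together give the lemma.
\end{proof}

By Lemma~\ref{l:pivot}(b), $H$ is a subgraph of $I'$. Applying
Lemma~\ref{l:stretch} to each edge of a shortest path in $I$ bounds the
stretch of every pair of points, and Lemma~\ref{l:size} bounds the
size. This proves the main theorem.

\begin{theorem}\label{t:main}
Let $I=(V,E,r)$ be a disk graph on $n$ points of a metric space
$(V,\delta)$ of doubling dimension $d$, and let $0<\eps\le1$. There is
a subgraph $H$ of $I'=(V,E',r_{1+\eps})$ with at most
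\[
3n\,\lceil\log_2(20/\eps)\rceil\,(120/\eps)^d
\]
edges such that $\delta_H(u,v)\le(1+\eps)\delta_I(u,v)$ for all
$u,v\in V$.
\end{theorem}

The construction is efficient. The analysis only needs
$|D_i|\ge|A_i|/3$, so $D_i$ may be taken to be a largest color class,
which is found in $O(|A_i|)$ time. Sort the $m$ edges of $I$, skip the
empty levels, and keep the clusters in one union--find structure for
each residue of $i$ modulo $K$. Each edge then costs a constant number
of union--find operations and at most $(120/\eps)^d$ distance
comparisons. For fixed $\eps$ and $d$, the total time is
$O(n+m\log n)$.

\section{Concluding remarks and open problems}\label{s:con}

Theorems~\ref{t:lower} and~\ref{t:main} show that the worst-case size
of a relaxed $(1+\eps)$-spanner is $\Theta(n\eps^{-d}\log(1/\eps))$,
for each fixed integer $d\ge1$, all $\eps<1/2$ and all $n$ that are
large in terms of $\eps$ and $d$.

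The same proof shows that a much smaller increase of the radii costs
little. Suppose that they may grow only by a factor $1+\sigma$, where
$0<\sigma\le\eps<1/2$. Take $k=\lceil\log_2(5/\sigma)\rceil$, and
replace the threshold $2^i$ in Step~1 by
$\tau_i=\eps2^{i+k}/5\ge2^i$. Lemma~\ref{l:pivot} holds with $\sigma$
in place of $\eps$. The additive error in Lemma~\ref{l:stretch} becomes
at most $5\tau_i\le\eps\delta(p,q)$, and the packing bound gives
$|H_i|\le(60/\eps)^d|A_i|$. The resulting $(1+\eps)$-spanner has
$O(n\eps^{-d}\log(1/\sigma))$ edges.

We leave two questions. Can the bound $O(\eps^{-d}\log(1/\eps))$ be
achieved for the in-degree of every point, rather than on average? Can
such a spanner be built from the points and radii in time nearly linear
in $n$, without listing the edges of $I$?

\end{document}
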